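\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Gravitational sandwich waves without tails: gluing along null infinity to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when one asymptotically flat vacuum field, given by its Bondi--Sachs expansion, can be carried into another by a burst of radiation of finite duration. Up to a supertranslation, this is possible to all orders in $1/r$ if and only if the ten Newman--Penrose constants agree and the loss of four-momentum is future timelike. No smallness or symmetry is assumed. In particular, there are fields that are stationary to all orders both before and after radiating, which answers a question dating from the 1960s. Examples include transitions from any Kerr field to any lighter one in an arbitrarily short retarded time.
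\end{abstract}

\section{Introduction}

Far from its sources, the gravitational field of an isolated system is described by an expansion in inverse powers of a radial coordinate $r$. Bondi, van der Burg \& Metzner \cite{bondi} and Sachs \cite{sachs} showed that the coefficients evolve in the retarded time $u$ under the influence of one arbitrary tensor, the news. It is natural to ask whether the news can be chosen so that a stationary field radiates for a finite time and is then stationary again. Such a field is a sandwich wave without a tail. In 1968, Newman \& Penrose \cite{np} pointed out a necessary condition: their ten conserved quantities must have the same values in the two stationary fields. Perturbative calculations around a mass produce tails (Couch \textit{et al.} \cite{couch}), and the existence question was studied by Papapetrou \cite{papa} and by Hallidy \& Janis \cite{hallidy}. To our knowledge, it has remained open.

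The difficulty is that every order of the expansion imposes new conditions on the news. To see how restrictive these can be, consider a spherically symmetric scalar wave $\sum_{j\geq 0}\psi_j(u)r^{-j-1}$ on a Schwarzschild background of mass $M\neq 0$. The wave equation is equivalent to
\[
2(j+1)\dot\psi_{j+1}+j(j+1)\psi_j-2Mj^2\psi_{j-1}=0,\qquad j\geq 0.
\]
Suppose that every $\psi_j$ has compact support. For $j\geq 2$, the Fourier transform $\widehat\psi_j(\omega)$ is $\widehat\psi_0(\omega)$ times a polynomial of exact degree $j-1$ in $1/\omega$. So the entire function $\widehat\psi_0$ has a zero of infinite order, and the wave vanishes. Any finite number of the conditions can be met by a nonzero wave, but not all of them.

The question is a characteristic gluing problem in which the null hypersurface is null infinity. Much is now known about gluing at a finite distance. Aretakis, Czimek \& Rodnianski \cite{acr} glued two derivatives of nearly flat data along a null hypersurface, up to ten charges. Czimek \& Rodnianski \cite{cr} used high-frequency oscillations to adjust these charges, subject to energy inequalities. Chru\'sciel, Cong \& Gray \cite{ccg} treated any finite number of derivatives, for data close to backgrounds of nonzero mass. At null infinity, the relation between the expansion coefficients and the moments of the news is described by Grant \& Nichols \cite{gn}, and compactly supported news with prescribed leading-order fluxes is constructed in \cite{slabs}. None of this work matches infinitely many orders along a single null hypersurface.

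Here we solve the problem for the full nonlinear vacuum equations, to all orders at once. Two expansions can be joined by nonzero smooth news of compact support, up to a supertranslation, exactly when their Newman--Penrose constants agree and the difference of their four-momenta is future timelike (Theorem \ref{main}). We first write the field equations as a graded control system (Section 2) and construct pulses that act on a single order (Section 3). A cubic interaction (Section 4) allows a pulse that is small in $C^{n-4}$ to make an arbitrarily large change at order $r^{-n}$ (Section 5). This has no counterpart in the linear example above, and it enables infinitely many corrections to be summed, as in Borel's lemma (Section 6). The consequences for sandwich waves follow (Section 7).

\section{Preliminaries}

\subsection{Bondi--Sachs expansions}

Let $q$ be a two-dimensional metric with constant Gauss curvature $K$, connection $D$ and Laplacian $\Delta$. It is the unit sphere, except in Section \ref{cubicsec}, where it is the Euclidean plane. We write $\cT$ for the space of smooth symmetric trace-free $2$-tensors. Angle brackets denote the symmetric trace-free part, and a dot denotes $\partial_u$. The spacetime metric is
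\begin{equation}\label{metric}
g=-\frac{V}{r}\,e^{2\beta}\ud u^2-2e^{2\beta}\ud u\,\ud r+r^2h_{AB}(\ud x^A-U^A\ud u)(\ud x^B-U^B\ud u).
\end{equation}
Its components are formal series in $1/r$ with smooth coefficients, of the form
\begin{gather*}
h=\big(1+\tfrac12|S|^2\big)^{1/2}q+S,\qquad S=\frac{C}{r}+\sum_{j\geq3}\frac{E_j}{r^j}\,,\qquad C,E_j\in\cT,\qquad \beta=O(r^{-2}),\\
V=Kr-2m+O(r^{-1}),\qquad g_{uA}=\tfrac12D^BC_{AB}+\frac{2}{3r}\big(L_A+\tfrac14C_{AB}D_CC^{BC}\big)+O(r^{-2}).
\end{gather*}
Here $C$ is the shear, $m$ and $L$ are the mass and angular momentum aspects, and $N=\dot C$ is the \textit{news}.

Let $\nabla$ and $\mathcal R$ be the connection and scalar curvature of $h$. The vacuum equations are equivalent to the main equations (see M\"adler \& Winicour \cite{mw}),
\begin{align}
\partial_r\beta&=\tfrac{1}{16}\,r\,h^{AC}h^{BD}\partial_rh_{AB}\,\partial_rh_{CD},\label{eqb}\\
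\partial_r\big(r^4e^{-2\beta}h_{AB}\partial_rU^B\big)&=2r^4\partial_r\big(r^{-2}\nabla_A\beta\big)-r^2\nabla^B\partial_rh_{AB},\label{eqU}\\
2e^{-2\beta}\partial_rV&=\mathcal R-2\nabla^A\nabla_A\beta-2|\nabla\beta|_h^2+r^{-2}e^{-2\beta}\nabla_A\partial_r(r^4U^A)-\tfrac12r^4e^{-4\beta}|\partial_rU|_h^2,\label{eqV}
\end{align}
\begin{multline}\label{eqh}
\mathrm{STF}_h\Big\{r\partial_r(r\dot h_{AB})-\tfrac12\partial_r(rV\partial_rh_{AB})-2e^\beta\nabla_A\nabla_Be^\beta+h_{CA}\nabla_B\partial_r(r^2U^C)\\
-\tfrac12r^4e^{-2\beta}h_{AC}h_{BD}\partial_rU^C\partial_rU^D+\tfrac12r^2\partial_rh_{AB}\nabla_CU^C+r^2U^C\nabla_C\partial_rh_{AB}\\
-r^2\partial_rh_{AC}\,h_{BE}(\nabla^CU^E-\nabla^EU^C)\Big\}=0,
\end{multline}
together with two supplementary equations. With $\omega=\dv C$, these are
\begin{align}
\dot m&=\tfrac14D^AD^BN_{AB}-\tfrac18|N|^2,\label{eqm}\\
\dot L_A&=D_Am-\tfrac14D^B(D_B\omega_A-D_A\omega_B)+\tfrac1{16}D_A(N\cdot C)-\tfrac14N^{BC}D_AC_{BC}-\tfrac14D_B\big(C^B_CN^C_A-N^B_CC^C_A\big).\label{eqL}
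\end{align}
The radial integrations produce no logarithms, and \eqref{eqh} holds identically at orders $r^0$ and $r^{-1}$. See Barnich \& Troessaert \cite{bt}, whose treatment covers both choices of $q$.

\subsection{Evolution along null infinity}

Set
\[
\mu=m-\tfrac14D^AD^BC_{AB},\qquad z_1=C,\qquad z_2=L,\qquad z_j=E_j\quad(j\geq3).
\]
A \textit{state} is an arbitrary sequence $\mathbf x=(\mu,z_1,z_2,\dots)$ of smooth fields of these types. We use two gradings:
\[
\begin{array}{c|ccccccc}
&D&K&N&C&\mu&L&E_j\\ \hline
\text{weight}&0&0&0&1&1&2&j\\
\text{degree}&1&2&2&2&4&5&2j
\end{array}
\]
Let $d_j$ be the degree of $z_j$. A \textit{monomial} is a constant multiple of a power of $K$ times a contraction of \textit{factors}, each of which is a field or one of its covariant derivatives.

\begin{lemma}\label{structure}
The vacuum equations are equivalent to a system
\begin{equation}\label{system}
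\dot C=N,\qquad\dot\mu=-\tfrac18|N|^2,\qquad \dot z_j=A_jz_{j-1}+R_j,\quad j\geq2.
\end{equation}
Each $R_j$ is a finite sum of monomials of weight $j-1$ and degree $d_j$, at most linear in $N$, and has the same form for all $K$. Apart from $D\mu$ in $R_2$, each of these monomials has at least two factors. The linear operator $A_j$ is elliptic of order $d_j-d_{j-1}$, and
\begin{equation}\label{Aj}
(A_3L)_{AB}=\tfrac13D_{\langle A}L_{B\rangle},\qquad A_{j+1}=-\frac{j-1}{2(j-2)(j+1)}\big(\Delta+(j^2-j-4)K\big),\quad j\geq3.
\end{equation}
\end{lemma}
\begin{proof}
Give $(r,u,h,\beta,U,V)$ the weights $(1,1,0,0,-1,1)$ and the degrees $(2,0,0,0,-1,4)$. Then \eqref{eqb}--\eqref{eqL} are homogeneous in both gradings. Equations \eqref{eqb}--\eqref{eqV} express the coefficients of $\beta$, $U$ and $V$ as sums of monomials in the state. Equation \eqref{eqh} is equivalent to its $q$-trace-free part. For $j\geq2$, the coefficient of $r^{-j}$ in that part is $-j\dot E_{j+1}$ plus terms that are at most linear in $N,\dot E_3,\dots,\dot E_j$. By induction, we obtain \eqref{system}, and the weights show which linear terms can occur.

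To linear order, $\beta=0$ and
\[
U=-\frac{2L}{3r^3}+\sum_{j\neq2}\frac{j\,\dv z_j}{(j-2)(j+1)\,r^{j+1}}\,,\qquad
r\partial_r(r\dot S_{AB})-\tfrac12K\partial_r(r^2\partial_rS_{AB})+D_{\langle A}\partial_r(r^2U_{B\rangle})=0.
\]
The identity $2D_{\langle A}(\dv a)_{B\rangle}=(\Delta-2K)a_{AB}$, for $a\in\cT$, now gives \eqref{Aj}. These operators are elliptic, as is $\dv$ on $\cT$. Finally, $4(A_2C)_A=D_AD^B\omega_B-D^B(D_B\omega_A-D_A\omega_B)$, and the symbol of this operator on $\omega$ is a nonzero multiple of a reflection.
\end{proof}

The right-hand side of each equation in \eqref{system} involves only $N$ and variables of lower weight. So any state and any smooth news determine a solution for all $u$, by successive quadratures. The same is true on the space $\cX_n$ of \textit{truncated states} $(\mu,z_1,\dots,z_n)$. We say that $N\in C_c^\infty((0,T);\cT)$ \textit{carries} $\mathbf x^0$ to $\mathbf x^1$ if the solution with $\mathbf x(0)=\mathbf x^0$ has $\mathbf x(T)=\mathbf x^1$.

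\subsection{Conservation laws and supertranslations}

On the sphere, $\cT$ decomposes into tensor harmonics with $\ell\geq2$, on which $\Delta=4-\ell(\ell+1)$. The operator $A_3$ maps onto $\cT$, and $A_4=-\frac14(\Delta+2)$ maps onto the tensors with no $\ell=2$ part. Let $\nu(\mathbf x)$ be the $\ell=2$ part of $E_4$. Its ten components are the \textit{Newman--Penrose constants}. They are independent of $u$ for every choice of news (see \cite{np}, and Godazgar, Godazgar \& Pope \cite{ggp} for the present gauge).

The function $\mu$ is essentially Moreschi's supermomentum density \cite{moreschi}. By \eqref{system}, it obeys a balance law on each generator of null infinity:
\begin{equation}\label{balance}
\mu(0)-\mu(T)=\frac18\int_0^T|N|^2\,\ud u.
\end{equation}
The Bondi four-momentum is $\mathbf p(\mathbf x)=\frac1{4\pi}\oint\mu\,(1,\mathbf n)$, where $\mathbf n$ is the position vector on the unit sphere.

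Each smooth function $f$ on the sphere defines a supertranslation, which shifts $u$ by $f$ at null infinity. Applying it to the solution without news through $\mathbf x$, we obtain a \textit{supertranslate} of $\mathbf x$. This leaves $m$ and $\nu$ unchanged and replaces $C_{AB}$ by $C_{AB}-2D_{\langle A}D_{B\rangle}f$ (see \cite{bt,np}). Hence
\begin{equation}\label{super}
\mu\longmapsto\mu+\tfrac14\Delta(\Delta+2)f.
\end{equation}
In Section \ref{sandsec} we use \eqref{super} to normalize the left-hand side of \eqref{balance}. For the corresponding treatment of first integrals of general PDEs, see Hydon \& King \cite{hk}.

\section{Pulses that act on a single order}

Fix $n\geq2$. If the news is a constant tensor $a\in\cT$, the system \eqref{system} is the flow of $\mathsf F+\mathsf G_a+\mathsf H_{a\cdot a}$. Here $\mathsf F$ is independent of $a$, $\mathsf G_a$ is linear in $a$, and $\mathsf H_\theta$ stands for $\dot\mu=-\theta/8$. We regard these as derivations, commuting with $D$, of the algebra of differential polynomials in the state with smooth coefficients. Each lowers the weight by one. Each preserves the degree if $a$ is given degree $2$.

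For a finite-dimensional real vector space $\sV$, let $\fg$ be the free nilpotent Lie algebra of step $n$ generated by $\R F\oplus\sV\oplus\mathrm{Sym}^2\sV$. Both $\fg$ and the group $G=\exp\fg$ lie in the algebra of words of length at most $n$ in the generators. The brackets of length $n$ span a central subspace $\fg_n$. The \textit{signature} $\Sig(v,\tau)\in G$ of a function $v:(0,\tau)\to\sV$ is the value at $u=\tau$ of the solution of
\[
\dot s=s\,(F+v+v^2),\qquad s(0)=1.
\]

A linear map $a:\sV\to\cT$ turns words into operators, by the substitutions
\[
F\mapsto\mathsf F,\qquad e\mapsto\mathsf G_{a(e)},\qquad ee'\mapsto\mathsf H_{a(e)\cdot a(e')}\qquad(e\in\sV,\ ee'\in\mathrm{Sym}^2\sV).
\]
We call the tensors $a(e)$ \textit{inputs}. The group $G$ acts on $\cX_n$ from the right by $z(\mathbf x\cdot s)=(sz)(\mathbf x)$, where $z$ is any state variable. By construction, the news $a\circ v$ carries $\mathbf x$ to $\mathbf x\cdot\Sig(v,\tau)$. An element $W\in\fg_n$ annihilates the variables of weight less than $n$, and $W[a]:=Wz_n$ is independent of the state. Thus
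\begin{equation}\label{shift}
\mathbf x\cdot\exp W=\mathbf x+W[a],
\end{equation}
where the addition affects $z_n$ only.

The next lemma uses Sussmann's symmetrization argument \cite{sussmann}.

\begin{lemma}\label{signature}
Let $\Lambda\subset GL(\sV)$ be a finite group and let $\tau>0$. There exist a $\Lambda$-invariant $s\in G$ and functions $v_Y$, defined for small $Y\in\fg_n$, such that
\[
\Sig(v_Y,\tau)=s\exp Y.
\]
These functions lie in a finite-dimensional subspace of $C_c^\infty((0,\tau);\sV)$ and depend smoothly on $Y$.
\end{lemma}
\begin{proof}
The coefficient of $F$ in $\Sig(v,t)$ is $t$. Call $v\in C_c^\infty((0,t);\sV)$ regular if $\Sig(\cdot\,,t)$ is a submersion at $v$ into the hypersurface of $G$ on which this coefficient is $t$. Let $\delta_t$ be the dilation that multiplies each generator by $t$. Then $\Sig(v(\cdot/t),t)=\delta_t\Sig(v,1)$ is polynomial in $(v,t)$.

Suppose that a polynomial on $G$ vanishes on all of these signatures. By continuity in $L^2$, it vanishes on the signatures of step functions, which are the products
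\[
\exp\big(t_1(F+e_1+e_1^2)\big)\cdots\exp\big(t_k(F+e_k+e_k^2)\big),\qquad e_i\in\sV,\quad t_i>0.
\]
So it vanishes on these products for all real $t_i$. The elements $F+e+e^2$ span the generators, so the products then fill $G$, and the polynomial is zero. Thus the image of $(v,t)\mapsto\delta_t\Sig(v,1)$ is Zariski dense. This remains true when $v$ is restricted to a suitable finite-dimensional subspace, because an increasing chain of irreducible subvarieties terminates. The map is therefore a submersion at some point with $t>0$, so a regular $v$ exists.

Concatenation multiplies signatures, and a concatenation is regular if one of its pieces is regular. Suppose that $\log\Sig(v,t)=X+X'$, where $X$ is $\Lambda$-invariant and $X'$ contains only brackets of length at least $j$. Concatenate the functions $\gamma v$, $\gamma\in\Lambda$. By the Baker--Campbell--Hausdorff formula, the logarithm of the new signature is $|\Lambda|X+\sum_\gamma\gamma X'$, up to brackets of length at least $j+1$. After $n$ such steps we have a regular function with an invariant signature. Rescale its duration to $\tau$ and apply the inverse function theorem.
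\end{proof}

\section{A cubic interaction}\label{cubicsec}

A monomial of degree $2n$ with three inputs contains at most $2n-6$ derivatives. We need to know that this bound is attained by some $W[a]$. Terms with $2n-6$ derivatives do not involve $K$, so they can be calculated in the plane. In this section, $q=\ud x^2+\ud y^2$ and
\[
a_+=\ud x^2-\ud y^2,\qquad a_\times=2\,\ud x\,\ud y.
\]

\begin{lemma}\label{cubic}
Let $n\geq5$ and let $\sV$ have the basis $e,e'$. There exist $W(e,e')\in\fg_n$, quadratic in $e$ and linear in $e'$, and a constant $\kappa\neq0$, such that
\begin{equation}\label{Wplane}
W[a_\times\cos x,\,a_+]+W[a_\times\sin x,\,a_+]=\kappa\,a_+.
\end{equation}
Here the square brackets list the inputs $a(e),a(e')$.
\end{lemma}
\begin{proof}
Consider the solution of \eqref{system} that has the zero state at $u=0$ and the shear
\[
C=\sqrt2\,\varepsilon\,p(u)\cos x\;a_\times+2\eta\,c(u)\,a_+,\qquad p=\zeta^{(2n)},\qquad \zeta,c\in C_c^\infty(0,1).
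\]
We calculate the $x$-average of the coefficient of $\varepsilon^2\eta$ in $E_n(1)$, working modulo $\eta^2$ throughout.

\smallskip\noindent\textit{Reduction by the Killing field $\partial_y$.} Write $h=e^{2\gamma}\ud x^2+e^{-2\gamma}(\ud y+\mathcal A_x\ud x)^2$. Then $g=g'+e^{2\psi}(\ud y+\mathcal A)^2$, where $e^\psi=re^{-\gamma}$, and $g'$ and $\mathcal A$ live on the space of $(u,r,x)$. Let $\bar g=g'+e^{2\psi}\ud y^2$. The vacuum equations (see Geroch \cite{geroch}) imply that the twist form $e^{3\psi}\!*_{g'}\ud\mathcal A$ is closed. So it equals $\ud\chi$, where $\chi$ is obtained by integrating from $u=0$. They also give
\begin{equation}\label{KK}
\dv_{\bar g}(e^{-4\psi}\ud\chi)=0,\qquad \bar R^y_{\;y}=\tfrac12X,\qquad \bar R_{ab}=\tfrac12e^{-4\psi}\chi_a\chi_b-\tfrac12X\bar g_{ab}\quad(a,b\neq y),
\end{equation}
where $\bar R$ is the Ricci tensor of $\bar g$ and $X=e^{-4\psi}|\ud\chi|^2_{\bar g}$. Reflection in $y$ shows that $\bar g$ is even and $\chi$ is odd in $\varepsilon$. Put $\rho=1/r$ and $Q=V/r$. At order $\varepsilon^0$, we have $\gamma=\eta c\rho$ and $\beta=Q=U=0$.

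\smallskip\noindent\textit{Order $\varepsilon$.} With a suitable orientation, the leading term of $\chi_u$ is $r^2\partial_u\mathcal A_x$. Hence
\[
\chi=\sqrt2\,\varepsilon\,re^{-2\gamma}\,\xi(u,\rho)\cos x,\qquad \xi=\sum_{j\geq0}\xi_j(u)\rho^j,\qquad\xi_0=p.
\]
With $w=r^{-2}e^{4\gamma}$, the first equation in \eqref{KK} is $(w\chi_r)_u+(w\chi_u)_r=wr^{-2}e^{-2\gamma}\chi_{xx}$, which becomes
\begin{equation}\label{xi}
2\xi_{u\rho}=(1-2\eta c\rho+8\eta\dot c)\,\xi.
\end{equation}
When $\eta=0$, this gives $\xi_j=\zeta^{(2n-j)}/(2^jj!)$ for $j\leq2n$, and these functions vanish at $u=1$. So boundary terms that are quadratic in $\xi$ may be dropped at all orders of $\rho$ used below.

Write $\xi^2=\sum_jP_j\rho^j$. Let $J_j=\int cP_j\,\ud u$ and $J_j'=\int\dot cP_j\,\ud u$, both evaluated at $\eta=0$; all integrals are over $(0,1)$. Multiplying \eqref{xi} by $\xi_\rho$ and integrating gives $\int(1-2\eta c\rho+8\eta\dot c)(\xi^2)_\rho\,\ud u=0$, so
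\begin{equation}\label{intP}
\int P_{j+1}\,\ud u=\eta\left(\frac{2j}{j+1}\,J_j-8J'_{j+1}\right).
\end{equation}

\smallskip\noindent\textit{Order $\varepsilon^2$.} From here on, $\Gamma$, $Q$ and $X$ denote the $x$-averages of the coefficients of $\varepsilon^2$ in $\gamma$, $Q$ and $X$. The corresponding average of $e^{-4\psi}\bar g^{xx}\chi_x^2$ is $\rho^4e^{-2\gamma}\xi^2$, and that of $U^x$ is zero, by reflection in $x$. Averaging commutes with the linearized Ricci operator, so we may use the formulae for $x$-independent metrics:
\[
\bar R^x_{\;x}=-\Box\log(re^{\gamma}),\qquad\bar R^y_{\;y}=-\Box\log(re^{-\gamma}),\qquad r^2e^{2\beta}\,\Box f=-2r(rf)_{ur}+(r^2Qf_r)_r.
\]
The sum and difference of these two components of \eqref{KK} give
\begin{align}
(rQ)_r&=-\tfrac14\rho^2e^{-2\gamma}\xi^2,\label{Qeq}\\
-2r(r\Gamma)_{ur}&=\tfrac12r^2X-\tfrac14\rho^2(1-2\eta c\rho)\xi^2+\eta cQ_r.\label{Geq}
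\end{align}
When $\eta=0$, equation \eqref{Qeq} yields
\[
Q_r=Q_0(u)\rho^2-\frac14\sum_{j\geq0}\frac{j+2}{j+1}\,P_j\rho^{j+3},
\]
for some function $Q_0$. By the equation for $\chi$, the quantity $r^2X$ is the averaged coefficient of $\varepsilon^2$ in $-(w\chi\chi_r)_u-(w\chi\chi_u)_r$. That of $w\chi\chi_u$ is $\xi\xi_u-2\eta\dot c\rho\,\xi^2$. Therefore
\[
\int\tfrac12r^2X\,\ud u=\eta\,\partial_r\sum_jJ_j'\rho^{j+1}.
\]

Now integrate \eqref{Geq} with respect to $u$, use \eqref{intP}, and take the coefficient of $\eta\rho^{j+3}$, where $j=n-4$. If $\Gamma_n$ is the coefficient of $\eta\rho^n$ in $\Gamma|_{u=1}$, the three terms on the right give
\[
2(n-1)\Gamma_n=-(j+2)J'_{j+1}+\left(2J'_{j+1}-\frac{j}{2(j+1)}J_j+\frac12J_j\right)-\frac{j+2}{4(j+1)}J_j
=-j\left(J'_{j+1}+\frac{J_j}{4(j+1)}\right).
\]
Equivalently,
\begin{equation}\label{key}
\Gamma_n=\frac{n-4}{2(n-1)}\int c\,\Pi\,\ud u,\qquad\text{where}\quad\Pi=\left(\dot P_{n-3}-\frac{P_{n-4}}{4(n-3)}\right)\bigg|_{\eta=0}.
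\end{equation}
The derivatives of $\zeta$ at one point can be prescribed freely. Choose them so that, at this point and with $\eta=0$,
\[
\xi_0=\dots=\xi_{n-4}=0,\qquad\dot\xi_0=\xi_{n-3}=1.
\]
Then $\Pi=2$ there, so $\Pi$ is a nonzero function of compact support. Taking $c=(-1)^n\Pi^{(2n)}$ makes $\Gamma_n$ positive.

At $u=1$, the terms of $\gamma$ and $\mathcal A_x$ that are linear in $(\varepsilon,\eta)$ vanish up to order $\rho^n$, because they are moments of the news of order less than $n$. Moreover, $S_{xx}=\sinh2\gamma+\frac12e^{-2\gamma}\mathcal A_x^2$, and $S_{xy}$ is odd in $\varepsilon$. So the averaged coefficient of $\varepsilon^2\eta$ in $E_n(1)$ is $2\Gamma_na_+$.

\smallskip\noindent\textit{Extraction of $W$.} Let $v=\dot p\,e+2\dot c\,e'$ and write $\Sig(v,1)=\exp F\exp Y$. The part of $Y$ that is linear in $\sV$ is $\int\exp\big((u-1)\,\mathrm{ad}\,F\big)v\,\ud u$, which is zero because the moments of $v$ of order less than $n$ vanish. Hence $\exp Y$ and $Y$ have the same cubic part. The zero state is fixed by $\exp F$, and only words of length $n$ contribute to $z_n$ at the zero state. Let $W$ be the component of $Y$ in $\fg_n$ that is quadratic in $e$ and linear in $e'$. We have shown that the average of $W[\sqrt2\,a_\times\cos x,a_+]$ is $2\Gamma_na_+$. By translation invariance, this average is the left-hand side of \eqref{Wplane}.
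\end{proof}

\noindent\textbf{Note.}\ The factor $n-4$ in \eqref{key} is a useful check on the calculation: the interaction must vanish at $n=4$, as the Newman--Penrose constants are conserved. The failure of the higher linear conservation laws on dynamical backgrounds also underlies the work of Luk \& Oh \cite{lukoh} on late-time tails.

\section{Small pulses with large effects}

We return to the sphere. Let $Z_n$ be the space of smooth fields of the same type as $z_n$, with the restriction that the $\ell=2$ part vanishes if $n=4$. Certain elements $\sigma\in Z_n$ will be called \textit{elementary shifts}. Each is built from a tensor $\alpha\in\cT$ and a function $\varphi$, both having finitely many harmonics, as follows.
\begin{itemize}
\item For $n=2,3,4$, the pair $(\alpha,\varphi)$ is arbitrary and $\sigma=A_n\cdots A_3\big(\tfrac14|\alpha|^2\ud\varphi\big)$. The product is empty if $n=2$.
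\item For $n\geq5$, the function $\varphi$ is an $\ell=1$ harmonic, $\theta$ is any smooth function, and
\[
\alpha=2\,\ud\varphi\,({*\ud\varphi}),\qquad c=\theta\big(\ud\varphi^2-({*\ud\varphi})^2\big),\qquad\sigma=\kappa\,|\ud\varphi|^{2n-2}c,
\]
where products of one-forms are symmetrized and $\kappa$ is given by Lemma \ref{cubic}.
\end{itemize}

\begin{lemma}\label{elementary}
The elementary shifts span a dense subspace of $Z_n$ in the $C^\infty$ topology. For each of them, there is an element $W\in\fg_n$ such that
\[
W[a]=\lambda\sigma\quad(n\leq4),\qquad W[a]=\lambda^{2n-6}\big(\sigma+O(\lambda^{-1})\big)\quad(n\geq5)
\]
in $C^\infty$, when the inputs are $a(e_1)=\alpha\cos\lambda\varphi$, $a(e_2)=\alpha\sin\lambda\varphi$ and, if $n\geq5$, $a(e')=c$. This element is quadratic in $(e_1,e_2)$ and, if $n\geq5$, linear in $e'$.
\end{lemma}
\begin{proof}
A suitably scaled orthonormal basis $\{\alpha_i\}$ of the $\ell=2$ tensors satisfies $\sum|\alpha_i|^2=1$. So, by polarization, the span for $n=2$ contains $\theta\,\ud\varphi$ for all polynomials $\theta$ and $\varphi$, and is dense. Density for $n=3,4$ follows because $A_n$ maps $Z_{n-1}$ onto $Z_n$. For $n\geq5$, the tensors $|\ud\varphi|^{2n-2}(\ud\varphi^2-({*\ud\varphi})^2)$ span each fibre, so a partition of unity shows that the span is $Z_n$.

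Write $a_i=a(e_i)$. These tensors commute as matrices, so \eqref{eqL} gives
\[
[\mathsf G_{a_1},\mathsf G_{a_2}]L=\tfrac14(a_1\cdot Da_2-a_2\cdot Da_1)=\tfrac14\lambda|\alpha|^2\ud\varphi.
\]
If $W$ is a bracket of length $j\geq2$, then $Wz_{j+1}$ has weight one and is annihilated by $\mathsf F$. Also $W\mathsf Fz_{j+1}=A_{j+1}Wz_j$, because the other terms in $\mathsf Fz_{j+1}$ involve only variables of weight less than $j$. So for $n\leq4$ we take $[e_1,e_2]$ and bracket it on the right with $F$, $n-2$ times.

For $n\geq5$, take $W(e_1,e')+W(e_2,e')$, with $W$ as in Lemma \ref{cubic}. The terms containing $e^{\pm2\ui\lambda\varphi}$ cancel, leaving a polynomial in $\lambda$ with smooth coefficients. The coefficient of $\lambda^{2n-6}$ arises when all $2n-6$ derivatives fall on the phases. It is the same contraction of $\alpha$, $\alpha$, $c$ and $\ud\varphi$ as in the plane. In an orthonormal frame whose first axis is along $\ud\varphi$, we have $\alpha=|\ud\varphi|^2a_\times$ and $c=\theta|\ud\varphi|^2a_+$. By \eqref{Wplane}, this coefficient is $\sigma$.
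\end{proof}

A pulse that produces such a shift also produces other terms, and a count of derivatives allows the quadratic ones to be much larger than the shift itself. We remove them by making the pulse spherically symmetric at quadratic order.

\begin{lemma}\label{pulse}
Let $n\geq2$ and $\tau>0$, and let $\mathbf y\in\cX_n$ have zero shear. Let $\cV\subset Z_n$ be spanned by finitely many elementary shifts, and let $\sigma$ range over a fixed ball about $0$ in $\cV$. For all large $\lambda$, there exist a linear map $B_\lambda:\cV\to Z_n$, a state $\mathbf y_\lambda\in\cX_n$ and news $N_{\lambda,\sigma}$, varying smoothly with $\sigma$ in a finite-dimensional subspace of $C_c^\infty((0,\tau);\cT)$, with the following properties.
\begin{enumerate}
\item If $\Psi_\lambda$ is the evolution map of $N_{\lambda,0}$ on $\cX_n$, then $\Psi_\lambda(\mathbf y_\lambda)=\mathbf y$, and $N_{\lambda,\sigma}$ carries each $\mathbf x$ to $\Psi_\lambda(\mathbf x+B_\lambda\sigma)$.
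\item As $\lambda\to\infty$, $B_\lambda\sigma$ tends to $\sigma$, and $\mathbf y_\lambda$ tends to the state that evolves to $\mathbf y$ in time $\tau$ without news. Both limits hold in $C^\infty$.
\item If $n\geq5$, then $N_{\lambda,\sigma}\to0$ in $C^{n-4}(\R\times S^2)$, uniformly in $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a basis $\sigma_1,\dots,\sigma_p$ of $\cV$ consisting of elementary shifts, with data $\alpha_i,\varphi_i$ (and $c_i$). We first extend the list $(\alpha_i,\varphi_i)$ to a list of $p'$ pairs for which the tensors
\begin{equation}\label{cubature}
\sum_{i=1}^{p'}D^k\big(\alpha_ie^{\ui\lambda\varphi_i}\big)\otimes D^l\big(\alpha_ie^{-\ui\lambda\varphi_i}\big),\qquad k+l\leq2n,
\end{equation}
are rotation-invariant for every $\lambda$. The first $p$ summands are polynomials in $\lambda$ whose coefficients lie in a finite-dimensional representation of $SO(3)$. By Carath\'eodory's theorem, the Haar average in this representation is a finite convex combination of rotations. After composing with a rotation and multiplying by a positive constant, we may assume that the identity has coefficient $1$. Apply these rotations to each pair, and multiply each rotated $\alpha_i$ by the square root of the corresponding coefficient. This gives the required list.

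Let $\sV=(\R^2)^{p'}\oplus\R^p$, omitting the last summand if $n\leq4$. Let $\Lambda$ be generated by the rotations of the individual planes through $2\pi/(2n+1)$, the permutations of the planes, and $-1$ on $\R^p$. Take $s$ and $v_Y$ from Lemma \ref{signature}; they do not depend on $\lambda$. Assign to the $i^{\text{th}}$ plane the \textit{fast} inputs $\varepsilon\alpha_i\cos\lambda\varphi_i$ and $\varepsilon\alpha_i\sin\lambda\varphi_i$, and to the $i^{\text{th}}$ basis vector of $\R^p$ the \textit{slow} input $\lambda^{-1/2}c_i$, where
\[
\varepsilon^2=\lambda^{-1/2}\quad(n\leq4),\qquad\varepsilon^2=\lambda^{7-2n}\quad(n\geq5).
\]
Let $W_i\in\fg_n$ correspond to $\sigma_i$ as in Lemma \ref{elementary}. For $\sigma=\sum t_i\sigma_i$, set
\[
Y=\lambda^{-1/2}\sum t_iW_i,\qquad N_{\lambda,\sigma}=a\circ v_Y,\qquad B_\lambda\sigma=Y[a],\qquad\mathbf y_\lambda=\mathbf y\cdot s^{-1}.
\]
For large $\lambda$, the element $Y$ is small, so $v_Y$ is defined. Property 1 follows from \eqref{shift}, as $Y$ is central. Lemma \ref{elementary} gives $B_\lambda\sigma=\sigma+O(\lambda^{-1})$. Property 3 holds because $\varepsilon\lambda^{n-4}=\lambda^{-1/2}$ and the functions $v_Y$ are bounded in $C^\infty$.

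It remains to find the limit of $z(\mathbf y_\lambda)=(s^{-1}z)(\mathbf y)$ for each variable $z$ of $\cX_n$. Expand $s^{-1}$ in the complex eigenvectors of the plane rotations, whose inputs are $\varepsilon\alpha_ie^{\pm\ui\lambda\varphi_i}$. Each word contains at most $2n$ vectors from $\sV$, and $s^{-1}$ is $\Lambda$-invariant. So in each word the two signs occur equally often for each $i$, and the number of slow inputs is even. Consequently all exponentials cancel, and the estimates below hold in $C^\infty$. There are four kinds of monomial in $s^{-1}z$.
\begin{itemize}
\item Those with no inputs sum to $z(\mathbf y\cdot\exp(-\tau F))$, which is the required limit.
\item Those whose inputs are all slow are $O(\lambda^{-1})$.
\item Those with two fast inputs and no other factor sum to $\varepsilon^2$ times a combination of contractions of \eqref{cubature}, because $s^{-1}$ is invariant under permutations of the planes. A rotation-invariant one-form or element of $\cT$ is zero. So these terms contribute only to $\mu$, where they contain no derivatives and are $O(\varepsilon^2)$.
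\item The rest have two fast inputs and further factors. If one of these factors involves $C$, the monomial vanishes at $\mathbf y$. Otherwise the further factors include another state variable or two more inputs, so their degree is at least $4$. This requires $n\geq4$ and leaves room for at most $2n-8$ derivatives. Such monomials are $O(\varepsilon^2\lambda^{2n-8})=O(\lambda^{-1/2})$.
\end{itemize}
This proves property 2.
\end{proof}

\section{Gluing to all orders}

The errors left by Lemma \ref{pulse} are small, but they must be removed exactly. This can be done without loss of derivatives, because the nonlinear terms in \eqref{system} are of lower order than the elliptic linear terms.

Fix $n\geq1$, an initial state and a time $t>0$. Let $\Phi(N)\in\cX_n$ be the truncated state at time $t$. Suppose that $N\in C_c^\infty((0,t);\cT)$ satisfies $\int|N|^2\ud u>0$ at every point of $S^2$. Then $N^\sharp=(-1)^n\partial_u^{2n}N$ satisfies
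\[
\int N\cdot N^\sharp\,\ud u=\int|\partial_u^nN|^2\,\ud u>0
\]
everywhere, and its moments of order less than $n$ vanish. Choose $\zeta_1,\dots,\zeta_n\in C_c^\infty(0,t)$ with $\int(t-u)^{i-1}\zeta_j\,\ud u=(i-1)!\,\delta_{ij}$ for $1\leq i\leq n$. For a function $b_0$ and symmetric trace-free tensors $b_1,\dots,b_n$ on $S^2$, let
\[
N_b=b_0N^\sharp+\sum_{j=1}^n\zeta_jb_j.
\]
For an integer $k\geq2n+1$, let $\cX_n^k$ be the space of truncated states with $\mu\in H^k$ and $z_j\in H^{k+2-d_j}$.

\begin{lemma}\label{elliptic}
The map $\Phi$ extends to a continuous polynomial map $C([0,t];H^k)\to\cX_n^k$, and $b\mapsto\ud\Phi(N)N_b$ is Fredholm from $H^k$ to $\cX_n^k$. Furthermore, let $N'=N+N_b+M$, where $b\in H^k$, $M$ is smooth and $\int N'\cdot N^\sharp\,\ud u>0$ everywhere. If $\Phi(N')$ is smooth, then $b$ is smooth, and so is every $b'\in H^k$ for which $\ud\Phi(N')N_{b'}$ is smooth.
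\end{lemma}
\begin{proof}
We use induction on the weight. A factor of degree $d$ in $R_j$ lies in $H^{k+2-d}$. In a monomial with at least two factors, each has $d\leq d_j-2$, so it lies in the algebra $H^{k+4-d_j}$. The term $D\mu$ in $R_2$ lies in $H^{k-1}=H^{k+4-d_2}$. Integrating \eqref{system}, we obtain, for any news $N'$,
\[
z_j(t)=A_j\cdots A_2\int_0^t\frac{(t-u)^{j-1}}{(j-1)!}\,N'\,\ud u+\widetilde R_j(N'),
\]
where $\widetilde R_j$ is a continuous polynomial map into $H^{k+4-d_j}$. This proves the first claim. For $N'=N+N_b+M$, the integral is $b_j$ plus a smooth tensor, and $A_j\cdots A_2$ is elliptic of order $d_j-2$. Up to a compact operator, the map $b\mapsto\ud\Phi(N)N_b$ is
\begin{equation}\label{triangular}
\delta\mu=-\frac{b_0}4\int N\cdot N^\sharp\,\ud u-\frac14\sum_jb_j\cdot\int\zeta_jN\,\ud u,\qquad\delta z_j=A_j\cdots A_2b_j.
\end{equation}
This is triangular with Fredholm diagonal entries, so it is Fredholm.

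If $\Phi(N')$ is smooth, elliptic regularity gives $b_1,\dots,b_n\in H^{k+2}$. At each point, \eqref{balance} is a quadratic equation for $b_0$. Its coefficients lie in $H^{k+2}$, its leading coefficient is nowhere zero, and $b_0$ is a simple root because $\int N'\cdot N^\sharp\,\ud u>0$. So $b_0\in H^{k+2}$. Repeating the argument shows that $b$ is smooth. The same argument applies to the linearized equations for $b'$.
\end{proof}

\begin{theorem}\label{glue}
Let $\mathbf x^0$ and $\mathbf x^1$ be states with $\nu(\mathbf x^0)=\nu(\mathbf x^1)$. Suppose that $T>0$ and
\begin{equation}\label{budget}
4T(\mu^0-\mu^1)>|C^0|^2+|C^1|^2
\end{equation}
at every point of $S^2$. Then there is news $N\in C_c^\infty((0,T);\cT)$ that carries $\mathbf x^0$ to $\mathbf x^1$, exactly and at every order.
\end{theorem}
\begin{proof}
Choose $T_1<T/2$ and $\zeta\in C_c^\infty(0,T_1)$ with $\int\zeta=1$ and $\int\zeta^2$ close to $2/T$. Evolve $\mathbf x^0$ forwards from $u=0$ with the news $-\zeta(u)C^0$, and evolve $\mathbf x^1$ backwards from $u=T$ with the news $\zeta(T-u)C^1$. The resulting states at $T_1$ and $T-T_1$ have zero shear and the same $\nu$. By \eqref{balance} and \eqref{budget}, the first has the larger $\mu$ everywhere. After relabelling, we may therefore assume that $C^0=C^1=0$ and $\mu^0>\mu^1$, and it is enough to find smooth news on $\R\times S^2$ with support in $[0,T]$.

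Let $\mathbf y(u)$ be the solution without news that has $\mathbf y(T)=\mathbf x^1$. It has $C=0$ and $\mu=\mu^1$ for all $u$. Let $\cX_n'$ be the affine subspace of $\cX_n$ on which $\nu=\nu(\mathbf x^0)$; for $n\leq3$, this is the whole space. With the initial state $\mathbf x^0$, the map $\Phi$ takes values in $\cX_n'$. We call $N\in C_c^\infty((0,t);\cT)$ \textit{$n$-matching at time $t$} if
\begin{itemize}
\item $\Phi(N)$ is the truncation of $\mathbf y(t)$;
\item $\ud\Phi(N)$ maps $C_c^\infty((0,t);\cT)$ onto the tangent space of $\cX_n'$.
\end{itemize}
Fix times $0<t_1<t_2<\dots<T$. We shall construct news $N^{(n)}$ that is $n$-matching at time $t_n$, with
\begin{equation}\label{cauchy}
\|N^{(n)}-N^{(n-1)}\|_{C^{n-4}(\R\times S^2)}<2^{-n},\qquad n\geq5.
\end{equation}

\smallskip\noindent\textit{The first step.} Take $\alpha_i\in\cT$ with $\sum|\alpha_i|^2=1$, and $L^2$-orthonormal functions $f_i\in C_c^\infty(0,t_1)$ with mean zero. Then
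\[
N^{(1)}=\sqrt{8(\mu^0-\mu^1)}\,\sum_if_i\alpha_i
\]
gives the correct $\mu$ and $C$. The derivative is onto by \eqref{triangular}, which is exact when $n=1$.

\smallskip\noindent\textit{The inductive step.} Let $n\geq2$, and write $N=N^{(n-1)}$, $t=t_{n-1}$ and $\tau=t_n-t_{n-1}$. All states are now truncated to $\cX_n$, and $\Phi$ refers to time $t$. By \eqref{balance}, $\int|N|^2\ud u=8(\mu^0-\mu^1)>0$, so Lemma \ref{elliptic} applies. The mismatch $w=\mathbf y(t)-\Phi(N)$ lies in $Z_n$; for $n=4$, this is where the hypothesis on $\nu$ is used.

Let $\mathcal H$ be the closure in $\cX_n^k$ of the tangent space of $\cX_n'$. As $N$ is $(n-1)$-matching, this tangent space is the sum of $Z_n$ and the range of $\ud\Phi(N)$. By Lemma \ref{elementary}, that range and the elementary shifts together span a dense subspace of $\mathcal H$. By Lemma \ref{elliptic}, the vectors $\ud\Phi(N)N_b$ form a closed subspace of finite codimension. Hence there are a finite-dimensional space $\mathcal M\subset C_c^\infty((0,t);\cT)$ and a space $\cV_0$, spanned by finitely many elementary shifts, such that
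\[
\Theta:H^k\times\mathcal M\times\cV_0\to\mathcal H,\qquad\Theta(b,M,\sigma)=\Phi(N+N_b+M)-\Phi(N)+\sigma,
\]
has a surjective derivative at the origin.

Take a ball about the origin on which $\int(N+N_b+M)\cdot N^\sharp\,\ud u>0$ and, if $n\geq5$, $\|N_b+M\|_{C^{n-4}}<2^{-n-1}$. Apply the contraction mapping theorem on a complement of the kernel of $\ud\Theta(0)$. This gives $\delta>0$ with the following property. Whenever $w'\in\mathcal H$ and a linear map $J:\cV_0\to\mathcal H$ both have norm less than $\delta$, the equation
\begin{equation}\label{ift}
\Theta(b,M,\sigma)+J\sigma=w'
\end{equation}
has a solution in the ball, at which the derivative of the left-hand side is surjective.

Choose a finite linear combination $w_0$ of elementary shifts with $\|w-w_0\|<\delta/2$. Apply Lemma \ref{pulse} to the state $\mathbf y(t_n)$, with a space $\cV$ that contains $\cV_0$ and $w_0$ and a sufficiently large ball in $\cV$. For large $\lambda$, both
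\[
J=(B_\lambda-1)|_{\cV_0}\qquad\text{and}\qquad w'=\mathbf y_\lambda-\mathbf y(t)+w-B_\lambda w_0
\]
have norm less than $\delta$. Note that $w'\in\mathcal H$, because $\Psi_\lambda$ preserves $\nu$. With these choices, \eqref{ift} reads
\begin{equation}\label{solved}
\Phi(N+N_b+M)+B_\lambda(w_0+\sigma)=\mathbf y_\lambda.
\end{equation}
By Lemma \ref{elliptic}, the solution $b$ is smooth. Define
\[
N^{(n)}(u)=(N+N_b+M)(u)+N_{\lambda,\,w_0+\sigma}(u-t).
\]
The state at time $t_n$ is the image under $\Psi_\lambda$ of the left-hand side of \eqref{solved}, so it is $\mathbf y(t_n)$.

The derivative of that left-hand side with respect to $(b,M,\sigma)$ maps onto $\mathcal H$. By the last part of Lemma \ref{elliptic}, the preimages of smooth vectors are smooth. So they correspond to variations of $N^{(n)}$ in $C_c^\infty((0,t_n);\cT)$. Both $\Psi_\lambda$ and its inverse are given by differential polynomials and preserve $\cX_n'$. Thus $N^{(n)}$ is $n$-matching at time $t_n$. For large $\lambda$, property 3 of Lemma \ref{pulse} gives \eqref{cauchy}.

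\smallskip\noindent\textit{The limit.} By \eqref{cauchy}, $N^{(n)}$ converges in $C^\infty(\R\times S^2)$ to smooth news with support in $[0,T]$. For $n\geq j$, the news $N^{(n)}$ carries $\mathbf x^0$ to $\mathbf x^1$ up to weight $j$. The truncated final state depends continuously on the news, so the limit does the same, for every $j$.
\end{proof}

\section{Sandwich waves}\label{sandsec}

The pointwise condition \eqref{budget} depends on the choice of Bondi frame. Once supertranslations are factored out, we obtain a criterion that is both necessary and sufficient.

\begin{theorem}\label{main}
Let $\mathbf x^0$ and $\mathbf x^1$ be any two states. There exist $T>0$ and nonzero news in $C_c^\infty((0,T);\cT)$ that carries $\mathbf x^0$ to a supertranslate of $\mathbf x^1$ if and only if
\[
\nu(\mathbf x^0)=\nu(\mathbf x^1)\qquad\text{and}\qquad\mathbf p(\mathbf x^0)-\mathbf p(\mathbf x^1)\ \text{is future timelike}.
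\]
\end{theorem}
\begin{proof}
Both $\nu$ and $\mathbf p$ are unchanged by supertranslations, and $\nu$ is conserved. If the news is nonzero, the right-hand side of \eqref{balance} is nonnegative, and is positive on an open set. Its integral against the null vectors $(1,\mathbf n)$ is therefore future timelike. This proves necessity.

Conversely, every future timelike vector equals $\frac1{4\pi}\oint\theta\,(1,\mathbf n)$ for some smooth $\theta>0$. Indeed, one can take a positive multiple of $e^{\mathbf k\cdot\mathbf n}$, because the ratio of momentum to energy is then $\coth|\mathbf k|-1/|\mathbf k|$, which takes every value in $[0,1)$. Choose $\theta$ in this way for $\mathbf p(\mathbf x^0)-\mathbf p(\mathbf x^1)$. Then $\mu^0-\mu^1-\theta$ has no harmonics with $\ell\leq1$, so it equals $\frac14\Delta(\Delta+2)f$ for some smooth $f$. By \eqref{super}, the corresponding supertranslate of $\mathbf x^1$ has $\mu=\mu^0-\theta$. For large $T$, it satisfies \eqref{budget}, and Theorem \ref{glue} applies.
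\end{proof}

A supertranslation is a change of coordinates, so it maps stationary fields to stationary fields. Hence the obstruction found by Newman \& Penrose is the only one, apart from the loss of four-momentum.

\begin{corollary}
Two stationary asymptotically flat vacuum fields can be joined by a nontrivial sandwich wave, to all orders of the Bondi--Sachs expansion and up to a supertranslation, if and only if they have the same Newman--Penrose constants and the initial minus the final four-momentum is future timelike.
\end{corollary}

\begin{example}\label{kerr}
The Newman--Penrose constants of the Kerr metric vanish (Bai \textit{et al.} \cite{bai}). In a Bondi frame that is at rest and shear-free, $\mu$ is the mass $M$. So Theorem \ref{glue} joins any Kerr field of mass $M_0$ to any Kerr field of mass $M_1<M_0$, in any retarded time $T>0$. No supertranslation is needed. The two spins and the two centres of mass are arbitrary, however small $M_0-M_1$ may be. In particular, a Schwarzschild field can radiate for a finite time and leave an expansion that is exactly Schwarzschild, or exactly flat.
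\end{example}

\begin{example}
For a static field at rest, with mass $M>0$ and quadrupole moment $\mathcal Q$ about its centre of mass, the Newman--Penrose constants are a fixed nonzero multiple of the components of $M\mathcal Q$ (see \cite{np} and B\"ackdahl \cite{backdahl}). So two such fields can be joined by a sandwich wave if and only if
\[
M_1<M_0\qquad\text{and}\qquad M_1\mathcal Q_1=M_0\mathcal Q_0.
\]
There is no condition on the higher multipole moments.
\end{example}

\section{Concluding remarks}

Passing from finitely many orders to all orders creates no new obstruction to a transition between asymptotic vacuum fields. This is a nonlinear effect. The correction at order $n$ oscillates rapidly in the angular directions, and its influence on $E_n$ is amplified by $2n-6$ derivatives. The resulting news is smooth, but the construction gives no bound on its multipole content, so it says nothing about news with finitely many harmonics.

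Our theorems concern the Bondi--Sachs expansion, which is the setting of the classical problem. Their relation to exact solutions is given by the asymptotic characteristic initial value problem. Smooth data on an outgoing null cone, and on a compact piece of null infinity to its past, determine a smooth vacuum solution near the whole of that piece (K\'ann\'ar \cite{kannar}; Hilditch, Valiente Kroon \& Zhao \cite{hvz}). With Kerr data on the final cone and the news from Example \ref{kerr}, this solution is exactly Kerr after the burst. Before the burst, it agrees with the other Kerr metric to infinite order at null infinity. We do not claim that the series converge, or that the metric can be exactly stationary on both sides.

Finally, Theorem \ref{glue} allows every $T>0$ when both shears vanish. For general shears, \eqref{balance} and the Cauchy--Schwarz inequality show that $8T(\mu^0-\mu^1)\geq|C^1-C^0|^2$ is necessary. We have not determined whether the strict form of this inequality can replace \eqref{budget}.

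\end{document}
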